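# Inverse scattering, soliton resolution and self-similar asymptotics for the fractional integrable discrete modified Korteweg-de Vries hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper deals with the Cauchy problem for the fractional integrable discrete modified Korteweg-de Vries hierarchy. The inverse scattering transform will be justified on $\ell^1$, which gives a unique global solution for all defocusing data with $|Q_n|<1$ and for an open dense set of focusing data. For data in a weighted $\ell^2$ space, of any size, the solution will be shown to split into a multi-soliton and decaying radiation, uniformly on the lattice. The leading term of the radiation will be found at the caustics. At the singular points of the dispersion relation it is a self-similar profile of non-integer order, which generalizes the Ablowitz-Segur solution of Painlevé II and has an algebraic tail. For the second equation of the hierarchy, this profile gives the leading term on the whole lattice, with the exact decay rate $\tau^{-1/(3+3\epsilon)}$ for generic data.

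*Keywords*: Fractional integrable discrete mKdV hierarchy; Inverse scattering transform; Riemann-Hilbert problem; Soliton resolution; Fractional self-similar profile

## 1. Introduction

The inverse scattering transform (IST) produces exact solutions of integrable equations, and it also describes how general localized data evolve over long times. For the modified Korteweg-de Vries (mKdV) equation this description was made rigorous by Deift and Zhou [1]. It contains a region of width $\tau^{1/3}$ governed by the Ablowitz-Segur solution of Painlevé II [2]. The higher mKdV flows were treated in Refs. [3, 4]. On the lattice, asymptotics are known for the defocusing Ablowitz-Ladik and discrete mKdV equations [5, 6]. Soliton resolution with Painlevé regions is known for the focusing Ablowitz-Ladik equation [7].

In 2022, Ablowitz, Been and Carr introduced fractional equations that are solvable by the IST [8, 9], including a lattice model [10]. Higher-order and derivative versions followed [11, 12]. Liu, Guo, Huang and Li [13] constructed the fractional discrete mKdV hierarchy, wrote down its Gel'fand-Levitan-Marchenko (GLM) equations and Riemann-Hilbert (RH) problem, and computed reflectionless solutions. To our knowledge, the long-time behavior of solutions with nonzero reflection has not been determined in the literature on these equations.

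The obstacle is that the phase of the RH problem is not analytic, and its singular points are stationary points of non-integer order. Varzugin [14] and Do [15] allow non-analytic phases, but with fixed stationary points of integer order and without poles. A description on the whole lattice must also handle stationary points that move and merge.

Here we solve the Cauchy problem (Theorem 3.3) and find the long-time behavior (Theorem 4.2) for every member of the hierarchy, every $\epsilon\ge0$ and both signs of the nonlinearity. For example, for $\epsilon>0$ and generic localized data, the second focusing equation of Ref. [13] satisfies
$$Q_n(\tau)=Q_n^{\rm sol}(\tau)+\frac1{(s\tau)^{1/s}}\,U_s\Big(\frac{-n}{(s\tau)^{1/s}};\ \tan\sum_k\arctan Q_k(0)\Big)+o(\tau^{-1/s}),\qquad s=3+3\epsilon,$$
uniformly in $n$. Here $Q^{\rm sol}$ is a multi-soliton with shifted phases and $U_s$ is defined in Eq. (4.2). The solutions of Ref. [13] are those without radiation.

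We use the singular integral equation of Beals and Coifman [16], the scalar conjugation of Ref. [1], Zhou's positivity argument [17], and the standard treatment of poles as in Ref. [18]. Replacing contour deformation by estimates of Hardy projections follows Refs. [14, 15, 19]. What we add is a dyadic estimate that is uniform in $n$ and insensitive to the order of the stationary points. We then identify the leading term by weak convergence, so that no local parametrix is needed.

The paper is arranged as follows. Section 2 fixes the hierarchy and its dispersion relation. Section 3 justifies the IST. Section 4 states and proves the asymptotic theorem, and Section 5 applies it to the two equations studied in Ref. [13].

## 2. Fractional hierarchy and its dispersion relation

Let $Q_n$ be real, $R_n=\sigma Q_n$ and $\Delta_n=1-\sigma Q_n^2>0$. The sign $\sigma=1$ is defocusing and $\sigma=-1$ is focusing. The hierarchy of Ref. [13] is
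$$\frac d{d\tau}\binom{Q_n}{R_n}=\omega(\mathcal L)\binom{Q_n}{-R_n},\tag{2.1}$$
where $\mathcal L$ is the recursion operator. The function $\omega$ is the power $1+\epsilon$ of a nonzero Laurent polynomial $p(\lambda)=\sum_j\alpha_j(\lambda^j-\lambda^{-j})$, with real $\alpha_j$ and $\lambda=z^2$.

Ref. [13] does not specify a branch. The real reduction requires $\omega(1/\lambda)=-\omega(\lambda)$ and $\omega(\bar\lambda)=\overline{\omega(\lambda)}$, so we take the Riesz convention of Ref. [9]:
$$\omega=p|p|^\epsilon,\qquad \omega(e^{i\theta})=i\Omega(\theta),\qquad \Omega=P|P|^\epsilon,\qquad P=2\sum_j\alpha_j\sin j\theta,\qquad\epsilon\ge0.\tag{2.2}$$
The explicit form of Eq. (2.1) is given in Section 3.3. Where $P\ne0$,
$$\Omega''=(1+\epsilon)\operatorname{sgn}(P)|P|^{\epsilon-1}(\epsilon P'^2+PP'').$$
Let $Z_0$ be the set of zeros of $P$ and of $\epsilon P'^2+PP''$ on the unit circle $\mathbb T$. It is finite, because otherwise $\Omega$ would be affine between consecutive zeros of $P$. The function $\Omega'$ is continuous, and strictly monotone between points of $Z_0$.

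Define the *order* $s(\theta_0)$ of a point by
$$|\Omega''(\theta)|\asymp|\theta-\theta_0|^{s(\theta_0)-2},\qquad\theta\to\theta_0.$$
For $\epsilon>0$, a zero of $P$ of multiplicity $q$ has order $q(1+\epsilon)$. All other orders are integers, and they equal $2$ outside $Z_0$. The largest order $s_*$ is at least $3$, since $\Omega'$ has an extremum at a point where $\Omega$ is analytic.

We call $\theta_0$ *odd* if, for some $\kappa\ne0$ and on both sides of $\theta_0$,
$$\Omega'(\theta)-\Omega'(\theta_0)\sim\kappa|\theta-\theta_0|^{s(\theta_0)-1}.\tag{2.3}$$
Analytic points of odd order are odd. For $\epsilon>0$, so are the zeros of $P$ of odd multiplicity, which include $0$ and $\pi$. Finally, put
$$\Theta(\xi)=\{\theta:\Omega'(\theta)+\xi=0\},\qquad E(\xi)=\{\theta:\Omega'(\theta)+\xi<0\}.$$

## 3. Inverse scattering transform

We write $\langle f\rangle$ for the mean over $\mathbb T$ and $W$ for the Wiener algebra. We put $f^*(\lambda)=\overline{f(1/\bar\lambda)}$, entrywise for matrices. The matrix units are $e_{12},e_{21}$, and $\sigma_3=\operatorname{diag}(1,-1)$.

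### 3.1. Direct scattering

Put $\Lambda=\operatorname{diag}(\lambda,1)$, $\Sigma=e_{12}+\sigma e_{21}$ and $K_n=\Delta_n^{-1/2}(I+Q_n\Sigma)$. After a diagonal change of gauge and a scalar normalization, the Ablowitz-Ladik spectral problem reads
$$\Psi_{n+1}=\Lambda K_n\Psi_n\Lambda^{-1}.\tag{3.1}$$
For $Q\in\ell^1$ and $G_n=\Lambda^{-n}K_n\Lambda^n$, the Jost solutions and scattering coefficients are
$$\Psi_n=\Lambda^n(\cdots G_{n+1}G_n)^{-1}\Lambda^{-n}=\begin{pmatrix}X_n&-Y_n^*\\-\sigma Y_n&X_n^*\end{pmatrix},\qquad\Phi_n=\Lambda^n(G_{n-1}G_{n-2}\cdots)\Lambda^{-n},$$
$$\cdots G_1G_0G_{-1}\cdots=\begin{pmatrix}a^*&b\\\sigma b^*&a\end{pmatrix}.$$
We use the following standard facts [20, 21].

- The products converge in $W$. The columns $\Psi_n^{(1)},\Phi_n^{(2)}$ and the function $a$ are analytic for $|\lambda|<1$, and $a(0)>0$.
- $A_n:=X_n(0)>0$ and $Y_n(0)=Q_nA_n$. The first entry of $\Phi_n^{(2)}(0)$ is zero.
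- On $\mathbb T$, $|a|^2-\sigma|b|^2=1$ and $\Phi_n^{(2)}=\lambda^nb\Psi_n^{(1)}+a\Psi_n^{(2)}$.
- For $\sigma=1$, $a$ has no zeros in the closed disc.

The Fourier coefficients of $a$ and $b$ are dominated by those of $C\exp\sum_n|Q_n|(\lambda^n+\lambda^{-n})$. Hence $a,b\in W$ depend smoothly on $Q\in\ell^1$. They lie in the Sobolev algebra $H^1(\mathbb T)$ if $\sum n^2Q_n^2<\infty$.

Let $\mathcal U$ be the open set of real $Q\in\ell^1$ with all $\Delta_n>0$ for which $a$ has no zeros on $\mathbb T$ and only simple zeros $\lambda_j$ in the disc. For $\sigma=1$ this just means $|Q_n|<1$.

For $\sigma=-1$ the set $\mathcal U$ is dense. Indeed, on sequences supported in $[k,l]$, $a$ is proportional to a polynomial of degree at most $l-k$. This polynomial is $1-Q_kQ_l\lambda^{l-k}$ when only the end values are nonzero. So neither its discriminant nor its resultant with the reversed polynomial vanishes identically in $Q$.

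At a zero of $a$ we have $\Phi_n^{(2)}(\lambda_j)=b_j\lambda_j^n\Psi_n^{(1)}(\lambda_j)$ with $b_j\ne0$. The scattering data are
$$\rho=b/a,\qquad\lambda_j,\qquad c_j=-b_j/(\lambda_ja'(\lambda_j)).$$
They belong to the manifold $\mathcal D$ defined by the following conditions:

- $\rho\in W$ has real Fourier coefficients, and $D:=1-\sigma|\rho|^2>0$.
- The $\lambda_j$ are finitely many and distinct, with $0<|\lambda_j|<1$ and $c_j\ne0$. There are none if $\sigma=1$.
- The set of pairs $(\lambda_j,c_j)$ is invariant under conjugation.

Define $M_n=(\Psi_n^{(1)},\Phi_n^{(2)}/a)$ inside $\mathbb T$ and $M_n=\Sigma M_n^*\Sigma^{-1}$ outside. Then $\det M_n=1$ and
$$M_n(0)=\begin{pmatrix}A_n&0\\-\sigma Q_nA_n&A_n^{-1}\end{pmatrix},\qquad M_n(\infty)=\begin{pmatrix}A_n^{-1}&-Q_nA_n\\0&A_n\end{pmatrix}.\tag{3.2}$$
The facts listed above give the following.

**Proposition 3.1.** The matrix $m=M_n(\infty)^{-1}M_n$ solves this RH problem.

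- *Analyticity:* $m$ is meromorphic off $\mathbb T$ and continuous up to $\mathbb T$, and $m(\infty)=I$.
- *Jump relation:* with $+$ denoting the inside and $r=\rho\lambda^n$,
$$m_+=m_-\begin{pmatrix}1&r\\-\sigma\bar r&D\end{pmatrix}.$$
- *Poles:* the only poles are $\lambda_j$ and $1/\bar\lambda_j$. Put $\gamma_j=-c_j\lambda_j^{n+1}$ and $N_j=\gamma_je_{12}/(\lambda-\lambda_j)$. Then $m(I-N_j)$ is holomorphic at $\lambda_j$, and $m(I-\Sigma N_j^*\Sigma^{-1})$ is holomorphic at $1/\bar\lambda_j$.

By Liouville's theorem, every solution has determinant $1$ and the solution is unique. Eq. (3.2) gives
$$Q_n=m_{12}(0),\qquad A_n^{-2}=m_{22}(0).\tag{3.3}$$

### 3.2. Inverse scattering

We will use one transformation twice. Let $E\subset\mathbb T$ be a finite union of arcs and $\mathcal J$ a set of eigenvalues, both invariant under conjugation. Put
$$\delta(\lambda)=\exp\Big(\frac1{4\pi}\int_E\frac{e^{i\theta}+\lambda}{e^{i\theta}-\lambda}\log D\,d\theta\Big),\qquad\beta(\lambda)=\prod_{\mathcal J}\frac{\lambda-\lambda_j}{1-\bar\lambda_j\lambda},\qquad T=\frac\delta\beta.\tag{3.4}$$
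The functions $\delta^{\pm1}$ are bounded uniformly in $E$, and $TT^*=1$, $T(0)T(\infty)=1$. On $\mathbb T$ we have $\delta_+/\delta_-=D^{1_E}$ and $\delta_+\delta_-=e^{i\vartheta}$, where $\vartheta$ is the conjugate function of $1_E\log D$.

The matrix $\tilde m=T(\infty)^{-\sigma_3}mT^{\sigma_3}$ therefore still satisfies $\tilde m_{12}(0)=Q_n$. Its jump matrix is
$$\tilde V=\begin{pmatrix}D^{1_E}&u\\-\sigma\bar u&D^{1-1_E}\end{pmatrix},\qquad u=g\lambda^n,\qquad g=\rho\beta^2e^{-i\vartheta}.\tag{3.5}$$
In the pole conditions, $N_j$ is replaced by
$$\tilde N_j=\frac{\tilde\gamma_je_{12}}{\lambda-\lambda_j},\quad\tilde\gamma_j=\frac{\gamma_j\beta(\lambda_j)^2}{\delta(\lambda_j)^2}\quad(\lambda_j\notin\mathcal J);\qquad\tilde N_j=\frac{\tilde\gamma_je_{21}}{\lambda-\lambda_j},\quad\tilde\gamma_j=\frac{\delta(\lambda_j)^2}{\gamma_j\beta'(\lambda_j)^2}\quad(\lambda_j\in\mathcal J).\tag{3.6}$$

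**Theorem 3.2.** The scattering map $\mathcal S:\mathcal U\to\mathcal D$ is a diffeomorphism.

*Proof.* The map is smooth by the implicit function theorem, and injective by Eq. (3.3). We construct its inverse in three steps.

*Step 1: GLM equations.* Given data in $\mathcal D$, put
$$F_k=\langle\rho\lambda^k\rangle+\sum_jc_j\lambda_j^k,\qquad H=H_n=(F_{n+k+l})_{k,l\ge0}.$$
The matrix $H$ is real, symmetric and compact on $\ell^1$. The operator $1-\sigma H^2$ is positive definite on $\ell^2$, since $\|H\|\le\|\rho\|_\infty<1$ when $\sigma=1$. It is therefore invertible on $\ell^1$.

Let $x=(1-\sigma H^2)^{-1}e_0$, where $e_0=(1,0,\dots)$. Then $x_0>0$. Set $A_n=\sqrt{x_0}$, $X=x/A_n$ and $Y=HX$, so that
$$Y=HX,\qquad X-\sigma HY=e_0/A_n.\tag{3.7}$$
Regard $X,Y$ as power series in $\lambda$, form $\Psi_n$ from them, and put $Q_n=Y(0)/A_n$. By Eq. (3.7), the part of $r\Psi_n^{(1)}+\Psi_n^{(2)}$ with nonpositive powers of $\lambda$ is
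$$\binom0{1/A_n}-\sum_jc_j\lambda_j^n\frac\lambda{\lambda-\lambda_j}\Psi_n^{(1)}(\lambda_j).$$
Thus $M_n=\Psi_n(I+re_{12})$ continues meromorphically into the disc with the required residues. Extend it outside by $M_n=\Sigma M_n^*\Sigma^{-1}$. It satisfies Eq. (3.2), and it solves the RH problem after normalization.

The matrix $M_{n+1}\Lambda M_n^{-1}$ is entire and grows linearly. By Eq. (3.2) it equals $(A_n/A_{n+1})\Lambda(I+Q_n\Sigma)$. Taking determinants gives $\Delta_n=(A_{n+1}/A_n)^2>0$, and Eq. (3.1) follows.

*Step 2: the right half-lattice.* Choose $n_0$ with $\eta:=\sum_{k\ge n_0}|F_k|<1/2$. A monomial $F_{k_1}\cdots F_{k_{2q+1}}$ in $(e_0,H_n^{2q+1}e_0)$ satisfies $k_1-k_2+\dots+k_{2q+1}=n$. Its indices therefore determine both $n$ and the summation indices. Hence
$$\sum_{n\ge n_0}|(e_0,H_n^{2q+1}e_0)|\le\eta^{2q+1}.$$
Also $|x_0-1|\le1/3$ for $n\ge n_0$. The Neumann series for $Q_n=(Hx)_0/x_0$ now shows that $(Q_n)_{n\ge n_0}$ lies in $\ell^1$ and depends smoothly on the data. The remaining values on any right half-lattice are finitely many, and each is smooth in the data. Since $\Psi_n\to I$ in $W$ as $n\to+\infty$, $\Psi_n$ is the Jost solution.

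*Step 3: the left half-lattice.* Take $E=\mathbb T$ and let $\mathcal J$ contain all eigenvalues. By Eqs. (3.5) and (3.6), $\tilde m(0)^{-1}\tilde m(1/\lambda)$ solves the RH problem at the site $-n$ for new data in $\mathcal D$. These have reflection coefficient $-g(1/\lambda)$ and depend smoothly on the old data. The new potential at $-n$ is $-Q_n$. So Step 2 applies on the left, and $Q\in\ell^1$ is a smooth function of the data.

Step 2 also shows that the second column of $\tilde m_+$ tends to $(0,1)^T$ as $n\to-\infty$. Therefore $M_n^{(2)}=CT\Phi_n^{(2)}$ with a constant $C\ne0$, and $\det M_n=1$ gives $a=1/(CT)$. Hence $Q\in\mathcal U$, and $M_n$ is the matrix of Section 3.1 for $Q$. The data can be read off from $M_n$, so they equal $\mathcal S(Q)$. ∎

### 3.3. Squared eigenfunctions and time evolution

Put
$$\mathcal F_n=\Delta_n^{1/2}\lambda^nX_nX_{n+1},\qquad\mathcal G_n=\Delta_n^{1/2}\lambda^{n+1}Y_nY_{n+1},\qquad[f]=\langle\rho f\rangle+\sum_jc_jf(\lambda_j).$$
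Up to factors independent of $n$, $\mathcal F_n$ and $\mathcal G_n$ are the first components of the squared eigenfunctions of $\mathcal L$ with eigenvalues $\lambda$ and $1/\lambda$ [13, 22]. By Eq. (3.1),
$$\mathcal F_n=\lambda^nX_n(X_n-\sigma Q_nY_n),\qquad\mathcal G_n=\lambda^nY_n(Y_n-Q_nX_n).$$
Eq. (3.7) then gives the expansion
$$[\mathcal F_n-\sigma\mathcal G_n]=(X,HX)-\sigma(Y,HY)=Q_n.$$
As in Refs. [10, 13], $\omega(\mathcal L)$ is defined by multiplying each term of this expansion by $\omega$ at the corresponding eigenvalue. Since $\omega(1/\lambda)=-\omega(\lambda)$, Eq. (2.1) means
$$\frac{dQ_n}{d\tau}=[\,\omega\,(\mathcal F_n+\sigma\mathcal G_n)\,].\tag{3.8}$$

**Theorem 3.3.** For every $Q(0)\in\mathcal U$, Eq. (3.8) has a unique solution $Q\in C^1(\mathbb R;\mathcal U)$. It depends continuously on $Q(0)$ in $\ell^1$, and its scattering data are
$$\rho e^{i\tau\Omega},\qquad\lambda_j,\qquad c_je^{\tau\omega(\lambda_j)}.\tag{3.9}$$

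*Proof.* Since $\Omega\in C^1\subset W$, Eq. (3.9) is a global $C^1$ flow on $\mathcal D$. For a variation $\dot H$, differentiating $(1-\sigma H^2)^{-1}$ gives
$$\dot x_0=2\sigma(x,\dot HHx),\qquad\tfrac d{d\tau}(Hx)_0=(x,\dot Hx)+\sigma(Hx,\dot HHx).$$
Therefore
$$\dot Q_n=(X,\dot HX)+\sigma(Y,\dot HY)-2\sigma Q_n(X,\dot HY).$$
Along the flow (3.9), this is the right side of Eq. (3.8). So the vector field (3.8) is the image under $\mathcal S^{-1}$ of the linear vector field that generates (3.9). All assertions now follow from Theorem 3.2. ∎

## 4. Long-time asymptotics

### 4.1. The fractional profile and the main theorem

For $s>1$ consider the fractional Airy function, known from the linear theory (see Ref. [23]):
$$\mathrm{Ai}_s(y)=\frac1\pi\int_0^\infty\cos\Big(yk+\frac{k^s}s\Big)dk.\tag{4.1}$$
Let $f_y(x)=\mathrm{Ai}_s(y+x)$, and let $\mathcal A_y$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}_s(y+x+x')$. It is a self-adjoint Hankel operator with a unimodular symbol, so $\|\mathcal A_y\|\le1$. For $\varrho\in\mathbb C$ with $\sigma|\varrho|^2<1$, define
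$$U_s(y;\varrho)=\varrho\,\mathrm{Ai}_s(y)+\sigma\varrho|\varrho|^2\big(f_y,\ \mathcal A_y(1-\sigma|\varrho|^2\mathcal A_y^2)^{-1}f_y\big).\tag{4.2}$$
For real $\varrho$, $U_3$ is the Ablowitz-Segur solution of $U''=yU+2\sigma U^3$ [2]. Other odd integers $s$ lead to the Painlevé II hierarchy [24], and general Hankel kernels are studied in Ref. [25].

**Proposition 4.1.** The function $U_s(\cdot\,;\varrho)$ is continuous, and it is not identically zero if $\varrho\ne0$. As $y\to+\infty$,
$$U_s(y;\varrho)=-\varrho\,\frac{\Gamma(s)}\pi\cos\frac{\pi s}2\ y^{-s-1}+O(y^{-2s-1}).\tag{4.3}$$
Thus the tail is algebraic unless $s$ is an odd integer.

*Proof.* Write Eq. (4.1) as the real part of an exponential integral, and rotate the contour to $\arg k=\pi/(2s)$. This shows that $\mathrm{Ai}_s$ is real analytic. On the new ray $e^{ik^s/s}=1+ik^s/s+O(|k|^{2s})$, which gives Eq. (4.3) for $\varrho\,\mathrm{Ai}_s$. In particular $f_y\in L^1\cap L^2$.

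Eq. (4.2) gives $|U_s-\varrho\,\mathrm{Ai}_s|\le C\|f_y\|_2^2$, which proves Eq. (4.3). Continuity holds because $f_y$ and $\mathcal A_y$ are strongly continuous in $y$. If $U_s\equiv0$ and $\varrho\ne0$, then $\|f_y\|_\infty\le C\|f_y\|_\infty\|f_y\|_1$. This forces $\mathrm{Ai}_s$ to vanish for large $y$, contrary to analyticity. ∎

From now on $\rho,\lambda_j,c_j$ are the data at $\tau=0$, and $\xi=n/\tau$. The soliton velocities are
$$v_j=-\operatorname{Re}\omega(\lambda_j)/\log|\lambda_j|.$$
Let $Q_n^{\rm sol}(\tau)$ be the value at $n$ of the reflectionless potential with eigenvalues $\lambda_j$ and norming constants $c_je^{\tau\omega(\lambda_j)}\delta(\lambda_j)^{-2}$, where $\delta$ is formed with $E=E(\xi)$. It is zero if there are no eigenvalues.

**Theorem 4.2.** Let $Q(0)\in\mathcal U$ and $\rho\in H^1(\mathbb T)$. The latter holds if $\sum n^2Q_n(0)^2<\infty$.

(i) For all $n\in\mathbb Z$ and $\tau\ge1$,
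$$|Q_n(\tau)-Q_n^{\rm sol}(\tau)|\le C\tau^{-1/s_*},\qquad|Q_n^{\rm sol}(\tau)|\le C\max_je^{-c|n-v_j\tau|}.$$
More generally, let $\Xi\subset\mathbb R$ be closed, and let $s>2$ be at least the order of every point of $\Theta(\xi)$, $\xi\in\Xi$. Then the first bound holds with $s$ in place of $s_*$ for $n/\tau\in\Xi$.

(ii) Let $\xi_0$ differ from every $v_j$. Suppose that the largest order $s$ in $\Theta(\xi_0)$ exceeds $2$, and that the set $\Theta_s$ of points of this order in $\Theta(\xi_0)$ consists of odd points. Then, as $\tau\to\infty$ and $n/\tau\to\xi_0$ in any manner,
$$Q_n(\tau)=\sum_{\theta_0\in\Theta_s}\frac{e^{i(n\theta_0+\tau\Omega(\theta_0))}}L\,U_s\Big(\operatorname{sgn}\kappa\ \frac{n-\xi_0\tau}L;\ g(\theta_0)\Big)+o(\tau^{-1/s}).\tag{4.4}$$
In each term, $\kappa$ is given by Eq. (2.3) and $L=(|\kappa|\tau)^{1/s}$. The function $g$ is given by Eq. (3.5) with $E=E(\xi_0)$ and $\mathcal J=\{\lambda_j:v_j>\xi_0\}$. Moreover, $U_s(y;\varrho)\to0$ as $|y|\to\infty$ for every $s>2$.

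### 4.2. Estimates for the radiation

Fix $\Xi$ and $s$ as in part (i). Put
$$h=\tau^{-1/s},\qquad\psi=n\theta+\tau\Omega(\theta).$$
Let $Z\supset Z_0\cup\Theta(\xi)$ be a set of bounded cardinality, and let $d(\theta)$ be the distance to $Z$. Let $E$ be a symmetric union of arcs with endpoints in $Z$, which agrees with $E(\xi)$ wherever $d\ge C_0h$. The choice $E=E(\xi)$ is always allowed. All constants below are independent of $n$ and $\tau$.

At time $\tau$, Eq. (3.5) holds with $u=ge^{i\psi}$. We factor $\tilde V=(I-w_-)^{-1}(I+w_+)$, where
$$(w_+,w_-)=(ue_{12},\,-\sigma\bar ue_{21})\ \text{ off }E,\qquad(w_+,w_-)=(-\sigma\bar ue_{21},\,ue_{12})\ \text{ on }E.$$
Note that $w_\pm^2=0$, and put $w=w_++w_-$. We write $\Pi_{\ge0}$, $\Pi_{<0}$, and so on for the Fourier projections.

For $l\in\mathbb Z$ let $S_l=\{2^lh\le d<2^{l+1}h\}$. This is a union of boundedly many arcs. Put
$$\eta_l=\min(2^l,\,2^{-l(s-1)}).$$

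**Lemma 4.3.** Let $\phi$ be a scalar function bounded in $C^1(\mathbb T)$, and let $S$ be an arc in $S_l$. Then
$$\|\Pi_{\le0}(\phi w_+1_S)\|_2^2+\|\Pi_{\ge0}(\phi w_-1_S)\|_2^2+|\langle\phi w_\pm1_S\rangle|\le Ch\eta_l.\tag{4.5}$$
If $E$ and $E(\xi)$ agree on $S$, the left side is also at most $C/\inf_S|\psi'|$.

*Proof.* The bound $C2^lh$ is trivial, because $w_\pm$ are bounded.

The derivative of $1_E\log D$ is an $L^2$ function plus bounded point masses in $Z$. Differentiation commutes with conjugation of functions. Hence $|g'|\le f+C/d$ with $\|f\|_2\le C$, so $\phi g$ and $\phi\bar g$ have uniformly bounded variation on $S$.

Suppose that $E$ and $E(\xi)$ agree on $S$. Then the nonzero entry of $w_+$ carries the phase $\pm\psi$, where $\pm\psi'$ is positive and monotone. One integration by parts bounds the coefficient of $\lambda^{-k}$, $k\ge0$, in $\phi w_+1_S$ by $C/(\inf_S|\psi'|+k)$. The same holds for the coefficient of $\lambda^k$ in $\phi w_-1_S$. Summing the squares proves the last assertion when $\inf_S|\psi'|\ge1$, and otherwise that assertion is trivial.

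It remains to bound $\psi'$ from below. On each component of $\mathbb T\setminus Z$, $\psi'$ is monotone and has constant sign. So for one of the two arcs $J_\theta$ of length $d(\theta)/2$ ending at $\theta$,
$$|\psi'(\theta)|\ge\tau\int_{J_\theta}|\Omega''|.\tag{4.6}$$
Near points of order larger than $s$ we have $|\psi'|\ge c\tau$, by the choice of $\Xi$. Elsewhere $|\Omega''|\ge cd^{s-2}$. In both cases $|\psi'|\ge c\tau d^{s-1}$, which is at least $c2^{l(s-1)}/h$ on $S_l$. This proves Eq. (4.5) when $2^l\ge C_0$. The trivial bound covers the remaining $l$. ∎

Let $m^r$ be the normalized solution of the RH problem with jump $\tilde V$ and no poles. It exists by Theorem 3.2, applied to $\rho\beta^2e^{i\tau\Omega}$ and followed by conjugation with $\delta$. Put
$$\mu=I+\nu=m^r_+(I+w_+)^{-1}=m^r_-(I-w_-)^{-1}.$$
The analyticity of $m^r$ gives
$$\nu=\Pi_{\ge0}(\mu w_-)-\Pi_{<0}(\mu w_+).\tag{4.7}$$

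**Proposition 4.4.** We have $\|\nu\|_2\le Ch^{1/2}$, and $m^r=I+O(h)$ on compact sets disjoint from $\mathbb T$. Moreover,
$$m^r_{12}(0)=\langle u\rangle+\big\langle\nu(I+w_+)\Pi_{\le0}w_++\nu(I-w_-)\Pi_{\ge0}w_-\big\rangle_{12}.\tag{4.8}$$

*Proof.* Let $f_0=\Pi_{\ge0}w_--\Pi_{<0}w_+$. Summing Eq. (4.5) over $l$ gives $\|f_0\|_2\le Ch^{1/2}$.

Put $f_+=\Pi_{\ge0}(\nu w)$ and $f_-=-\Pi_{<0}(\nu w)$. By Eq. (4.7), $\nu(I\pm w_\pm)=f_0+f_\pm$. Therefore
$$f_0+f_+=(f_0+f_-)\tilde V.$$
The Hermitian part of $\tilde V$ is uniformly positive. It is diagonal for $\sigma=1$, and for $\sigma=-1$ it is $\tilde V$ itself, which has determinant $1$ and bounded positive trace. Take the inner product with $f_-$, which is orthogonal to $f_+$. This gives $\|f_-\|_2\le C\|f_0\|_2$, and the bound on $\nu$ follows.

By Cauchy's formula, $m^r(\lambda)=I+\langle\mu w\phi\rangle$ with $\phi(\zeta)=\zeta/(\zeta-\lambda)$. We have $\mu w_+=m_+^rw_+$, and $m_+^r=I+w_++\nu(I+w_+)$ has only nonnegative frequencies. Hence
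$$\langle\mu w_+\phi\rangle=\langle w_+\phi\rangle+\langle w_+\Pi_{\le0}(w_+\phi)\rangle+\langle\nu(I+w_+)\Pi_{\le0}(w_+\phi)\rangle.\tag{4.9}$$
The first and third terms are $O(h)$ by Lemma 4.3.

For the middle term, write $w^l=w_+1_{S_l}$ and consider $\langle w^{l'}\Pi_{\le0}(w^l\phi)\rangle$. If $l'\le l$, it is at most $Ch(2^{l'}\eta_l)^{1/2}$. If $l'>l$, then $w^{l'}w^l=0$. The term then equals $-\langle(\Pi_{<0}w^{l'})w^l\phi\rangle$, and the same bound holds with $l$ and $l'$ exchanged. The total is at most
$$Ch\sum_l(2^l\eta_l)^{1/2},$$
and this series converges because $s>2$.

The terms with $w_-$ are treated in the same way. Finally, the middle term of Eq. (4.9) is a diagonal matrix, so taking $\lambda=0$ gives Eq. (4.8). ∎

### 4.3. Separation of the solitons

At time $\tau$, $|\gamma_j|$ is a constant multiple of $|\lambda_j|^{n-v_j\tau}$. Choose $\mathcal J=\{\lambda_j:|\gamma_j|>1\}$. Then Eq. (3.6) gives
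$$\gamma_*:=\max_j|\tilde\gamma_j|\le C\max_je^{-c|n-v_j\tau|}.$$
Let $m^s$ be the normalized solution with the pole conditions (3.6) and no jump. It is the transform, by $1/\beta$ alone, of the reflectionless solution with norming constants $c_je^{\tau\omega(\lambda_j)}\delta(\lambda_j)^{-2}$. So $m^s_{12}(0)=Q_n^{\rm sol}$ when $E=E(\xi)$.

The residues of $m^s$ solve a square linear system that depends continuously on the $\tilde\gamma_j$. This system is uniquely solvable for all conjugation-symmetric values of the $\tilde\gamma_j$. To see this, discard the poles with $\tilde\gamma_j=0$, undo the transformation at the others, and apply Theorem 3.2 and Liouville's theorem. By compactness the inverse of the system is uniformly bounded. Hence $m^s=I+O(\gamma_*)$ away from the poles.

Surround the poles by small fixed discs. In each disc let $\tilde N$ be the nilpotent matrix of the pole condition. Define
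$$\mathcal E=\tilde m(m^r)^{-1}(m^s)^{-1}\ \text{ outside the discs},\qquad\mathcal E=\tilde m(I-\tilde N)(m^r)^{-1}(I+\tilde N)(m^s)^{-1}\ \text{ inside}.$$
Then $\mathcal E$ has no poles and no jump on $\mathbb T$. By Proposition 4.4, its jump on the small circles is
$$m^sm^r(I-\tilde N)(m^r)^{-1}(I+\tilde N)(m^s)^{-1}=I+O(h\gamma_*).$$
For large $\tau$ this problem is solved by a Neumann series, and $\mathcal E=I+O(h\gamma_*)$ at $0$ and on $\mathbb T$. From $\tilde m=\mathcal Em^sm^r$ we obtain
$$Q_n=m^s_{12}(0)+m^r_{12}(0)+O(h\gamma_*).\tag{4.10}$$
With $E=E(\xi)$, this and Proposition 4.4 prove Theorem 4.2(i) for large $\tau$. For bounded $\tau$, both $Q$ and $Q^{\rm sol}$ are bounded.

### 4.4. The leading term

We now prove Theorem 4.2(ii). Consider a sequence with $\tau\to\infty$ and $\xi\to\xi_0$. Take for $\Xi$ a small interval about $\xi_0$, and let $Z=Z_0\cup\Theta(\xi)\cup\Theta(\xi_0)$.

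Eventually $\mathcal J=\{\lambda_j:v_j>\xi_0\}$ and $\gamma_*$ is exponentially small. So $Q_n=m^r_{12}(0)+o(h)$. It suffices to argue along subsequences, so we may assume that
$$y=h(n-\xi_0\tau)$$
has a finite or infinite limit. We use the following observation.

(∗) *If points $\theta$ satisfy $d(\theta)\asymp h$ and $h\psi'(\theta)=O(1)$, then they lie within $O(h)$ of $\Theta_s$, and $y=O(1)$.*

Indeed, such points accumulate only at points $\theta_0\in\Theta(\xi_0)$. Eq. (4.6) gives $\inf_{J_\theta}|\Omega''|=O(h^{s-2})$, while $J_\theta$ is at distance at least $ch$ from $\theta_0$. This is impossible if $s(\theta_0)<s$. If $s(\theta_0)=s$, it forces $\theta-\theta_0=O(h)$. Then $y=h\psi'(\theta_0)=h\psi'(\theta)+O(1)$.

**Case 1: $|y|\to\infty$.** Take $E=E(\xi)$. By (∗), $h\inf_{S_l}|\psi'|\to\infty$ for each fixed $l$. Apply the last assertion of Lemma 4.3 and dominated convergence in $l$. This gives $\langle u\rangle=o(h)$, and the two projections in Eq. (4.8) have norm $o(h^{1/2})$. Hence $Q_n=o(h)$.

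**Case 2: $y\to y_0\in\mathbb R$.** Now $\xi-\xi_0=O(h^{s-1})$. So $E(\xi)$ and $E(\xi_0)$ differ only within $O(h)$ of $\Theta_s$ and within $o(h)$ of the other points of $\Theta(\xi_0)$. We may therefore take $E=E(\xi_0)$. Then $g$ is a fixed function. It is continuous near $\Theta_s$, because $\Omega'+\xi_0$ does not change sign at an odd point.

*Localization.* Let $B_R$ be the union of the arcs $|\theta-\theta_0|<Rh$, $\theta_0\in\Theta_s$. The points of $Z$ that approach $\Theta_s$ lie within $O(h)$ of it. So for fixed $l$ and large $R$, the distance from $S_l\setminus B_R$ to $\Theta_s$ is much larger than $h$. By (∗), $h\inf|\psi'|\to\infty$ on $S_l\setminus B_R$. Lemma 4.3 and dominated convergence give
$$\lim_{R\to\infty}\limsup\ h^{-1}\Big(\|\Pi_{\le0}(w_+1_{B_R^c})\|_2^2+\|\Pi_{\ge0}(w_-1_{B_R^c})\|_2^2+|\langle u1_{B_R^c}\rangle|\Big)=0.\tag{4.11}$$

*Rescaling.* Fix $\theta_0\in\Theta_s$ and put $\theta=\theta_0+hk$, $|k|<\pi/h$. Along a subsequence, $g(\theta_0)e^{i\psi(\theta_0)}\to\varrho$. By Eq. (2.3), $u$ converges boundedly and pointwise to
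$$u^0(k)=\varrho\exp i\big(y_0k+\kappa k|k|^{s-1}/s\big).$$
The rescaled projections converge strongly on $L^2(\mathbb R)$ to the Riesz projections $\Pi_\pm$. On test functions this is the limit $(h/2)\cot(hk/2)\to1/k$ in the conjugation kernel, and it extends by uniform boundedness. Since the projections are self-adjoint, they also preserve weak convergence.

Thus the rescaled projections of the part of $w_\pm$ on $|k|<R$ converge strongly in $L^2(\mathbb R)$. The parts near the other points of $\Theta_s$ concentrate at those points, so they tend weakly to zero in this scaling. The rest is small by Eq. (4.11). By Proposition 4.4, the rescaled $\nu$ is bounded in $L^2(\mathbb R)$. Let $(\nu_1,\nu_2)$ be a weak limit of its first row.

*The limit problem.* Suppose first that $\kappa>0$, so that a neighborhood of $\theta_0$ lies off $E$. The limit of Eq. (4.7) is
$$\nu_1=-\sigma\Pi_+(\overline{u^0}\nu_2),\qquad\nu_2=-\Pi_-u^0-\Pi_-(u^0\nu_1).\tag{4.12}$$
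Here $\Pi_-u^0$ is the $L^2$ limit of $\Pi_-(u^01_{|k|<R})$, which exists by Eq. (4.11).

In Eq. (4.8), a weakly convergent factor is paired with a strongly convergent one, up to the error (4.11). Letting $\tau\to\infty$ and then $R\to\infty$, we find that $Q_n/h$ tends to the sum over $\theta_0$ of
$$\frac1{2\pi}\int u^0\,dk+\frac1{2\pi}\int\nu_1\,\Pi_-u^0\,dk,\tag{4.13}$$
where the first integral is improper.

To evaluate this, put
$$f(x)=\frac1{2\pi}\int u^0e^{ikx}dk=\varrho\kappa^{-1/s}\mathrm{Ai}_s\big(\kappa^{-1/s}(y_0+x)\big),$$
and write $\nu_1=\int_0^\infty q_1e^{ikx}dx$ and $\nu_2=-\int_0^\infty q_2e^{-ikx}dx$. Let $\mathcal H$ have the kernel $f(x+x')$. Then Eq. (4.12) becomes
$$q_1=\sigma\overline{\mathcal H}q_2,\qquad q_2=f+\mathcal Hq_1.$$
Its unique solution has $q_2=(1-\sigma\mathcal H\overline{\mathcal H})^{-1}f$. The expression (4.13) equals $f(0)+\int_0^\infty q_1f\,dx$, which after scaling $x$ is
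$$\kappa^{-1/s}U_s(\kappa^{-1/s}y_0;\varrho).$$

If $\kappa<0$, then $w_+$ and $w_-$ are exchanged near $\theta_0$. The substitution $k\to-k$, $\nu_2\to-\nu_2$ reduces the limit problem to the previous one with $(-y_0,|\kappa|)$ in place of $(y_0,\kappa)$. Since $U_s(y;e^{i\alpha}\varrho)=e^{i\alpha}U_s(y;\varrho)$, Eq. (4.4) holds in Case 2.

**Decay of $U_s$.** Eq. (4.4) holds in Case 1 as well once we know that $U_s\to0$ at $\pm\infty$. At $+\infty$ this is Eq. (4.3).

For $-\infty$, apply Cases 1 and 2 to an auxiliary solution. Take $P=2\sin\theta$, $\epsilon=s-1$, $\xi_0=0$ and no eigenvalues. Let $\rho$ be smooth, real, even and supported near $\theta=0$, with maximum modulus $\rho(1)=|\varrho|$. Only $\theta_0=0$ contributes, and $g(0)=|\varrho|$ because $\vartheta$ is odd.

Let $y_j\to-\infty$. By Case 2 we can choose $(n_j,\tau_j)$ such that $\tau_j\to\infty$, $n_j/\tau_j\to0$, $n_j/L-y_j\to0$ and $LQ_{n_j}(\tau_j)-U_s(y_j;|\varrho|)\to0$. By Case 1, $LQ_{n_j}(\tau_j)\to0$. Hence $U_s(y_j;|\varrho|)\to0$, and Theorem 4.2 is proved. ∎

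## 5. The first two equations of the hierarchy

In this section $\epsilon>0$ and the data are as in Theorem 4.2. Write $K_n=\exp(\varphi_n\Sigma)$, where $\varphi_n=\arctan Q_n$ for $\sigma=-1$ and $\varphi_n=\operatorname{artanh}Q_n$ for $\sigma=1$. At $\lambda=\pm1$ the matrices $G_n$ commute, so
$$\rho(\pm1)=\tan\sum_n(\pm1)^n\varphi_n\quad(\sigma=-1),\qquad\rho(\pm1)=\tanh\sum_n(\pm1)^n\varphi_n\quad(\sigma=1),\tag{5.1}$$
with the sums taken at $\tau=0$. At these two points $\beta^2=1$ and $\vartheta=0$, so $g=\rho(\pm1)$ there.

### 5.1. The first equation

Eq. (2.10) of Ref. [13] has $P=2\sin\theta$. The points $0$ and $\pi$ have order $1+\epsilon$, with $\kappa=\pm2^{1+\epsilon}(1+\epsilon)$. For $0<\theta<\pi$,
$$\Omega''=2^{1+\epsilon}(1+\epsilon)(\sin\theta)^{\epsilon-1}\big((1+\epsilon)\cos^2\theta-1\big).$$
So there are four points of order $3$. They are $\pm\theta_-$ and $\pm\theta_+$, where $\theta_-=\arccos(1+\epsilon)^{-1/2}$ and $\theta_+=\pi-\theta_-$. At $\theta_\pm$ we have $\Omega'=\mp v_*$ and $\kappa=\pm(1+\epsilon)v_*$, with
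$$v_*=2\sqrt{1+\epsilon}\,\Big(\frac{4\epsilon}{1+\epsilon}\Big)^{\epsilon/2}.$$

**Corollary 5.1.** Suppose that no $v_j$ equals $0$ or $\pm v_*$. Put $s=1+\epsilon$, $L=(2^ss\tau)^{1/s}$ and $L_3=(sv_*\tau)^{1/3}$.

(a) If $\epsilon<2$, then uniformly in $n$,
$$Q_n=Q_n^{\rm sol}+\frac2{L_3}\sum_\pm\operatorname{Re}\Big[e^{i(n\theta_\pm+\tau\Omega(\theta_\pm))}U_3\Big(\frac{\pm n-v_*\tau}{L_3};g_\pm\Big)\Big]+o(\tau^{-1/3}),$$
where $g_\pm=g(\theta_\pm)$ is formed with $\xi_0=\pm v_*$.

(b) If $\epsilon>1$, then as $n/\tau\to0$,
$$Q_n=Q_n^{\rm sol}+\frac1L\Big[U_s\Big(\frac nL;\rho(1)\Big)+(-1)^nU_s\Big(-\frac nL;\rho(-1)\Big)\Big]+o(\tau^{-1/s}).$$
For $\epsilon>2$ this holds uniformly in $n$.

(c) If $\epsilon\le1$, then for all $y_1<y_2$,
$$\lim_{\tau\to\infty}\ \sum_{y_1L\le n<y_2L}Q_n(\tau)=\int_{y_1}^{y_2}U_s(y;\rho(1))\,dy.$$

*Proof.* For (a) and (b), it suffices to consider sequences along which $n/\tau$ has a finite or infinite limit. If the limit is a velocity that appears in the formula, apply Theorem 4.2(ii). Otherwise the profiles tend to zero, and Theorem 4.2(i) applies with a smaller order.

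For (c), all statements below are uniform for $|n|\le CL$. Choose $s'>2$ with $1/s'\le1-1/s$. The sets $E(\xi)$ and $E(0)$ differ only within $O(\tau^{-1/s'})$ of $\Theta(0)$. So Sections 4.2 and 4.3 apply with the exponent $s'$ and $E=E(0)$. They give $\mu\to I$ in $L^2$ and $\tilde m(0)\to I$, and $\mathcal E,m^s\to I$ on $\mathbb T$.

*A localized solution.* Let $0\le\chi\le1$ be smooth and even, equal to $1$ near $0$, and supported in $|\theta|<\theta_-/2$. Denote by hats the objects belonging to the solution with reflection coefficient $\chi g$ and no eigenvalues. Its weights are $\chi w_\pm$.

Put $h=\tau^{-1/s}$ and $Z=\{0\}$. On the support of $\chi$, $\psi'$ is monotone on each side of $0$, and $\psi'\ge c\tau|\theta|^{s-1}$ for $|\theta|\ge Ch$. Hence Eqs. (4.5) and (4.11) hold for this problem.

The bound on $\nu$, Eq. (4.8) and the rescaling argument of Case 2 use only these two estimates and $s>1$. They give $\hat\mu\to I$ in $L^2$, $\hat m(0)\to I$ and
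$$L\hat Q_n-U_s(n/L;\rho(1))\to0.\tag{5.2}$$

*Comparison at $\lambda=1$.* The additive jump of $m^r\hat m^{-1}$ is $\mu(1-\chi)w\hat\mu^{-1}$, which vanishes near $\lambda=1$. Apply Cauchy's formula at $\lambda=1$, and Lemma 4.3 with $\phi=(1-\chi)\zeta/(\zeta-1)$. Since $\mu$ and $\hat\mu^{-1}$ tend to $I$ in $L^2$, we obtain $(m^r\hat m^{-1})(1)\to I$.

By Eqs. (3.2) and (3.3), $\hat M_n(\infty)\to I$, and $M_n(\infty)T(\infty)^{\sigma_3}\to\pm I$ with a fixed sign. Therefore, for the inner boundary values,
$$M_{n'}(1)M_n(1)^{-1}=(I+o(1))\,\hat M_{n'}(1)\hat M_n(1)^{-1}\,(I+o(1)).$$
By Eq. (3.1), the left side is $\exp(\Sigma\sum_{n\le k<n'}\varphi_k)$, and likewise with hats. The sums of $\hat\varphi_k$ are bounded by Eq. (5.2). So the two sums differ by $o(1)$, modulo $2\pi$ when $\sigma=-1$. The individual terms tend to zero uniformly, so induction on $n'$ shows that the multiple of $2\pi$ is zero.

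Finally, Theorem 4.2(i) gives $Q_k=O(\tau^{-2/5})$ in this region. Replacing $\varphi_k$ by $Q_k$ therefore costs $O(L\tau^{-6/5})=o(1)$. Summing Eq. (5.2) completes the proof. ∎

Thus a self-similar region of anomalous width $\tau^{1/(1+\epsilon)}$ is present for every $\epsilon>0$. For generic data it overtakes the Painlevé II fronts in amplitude when $\epsilon$ passes $2$.

### 5.2. The second equation

Eq. (2.11) of Ref. [13] has $P=\sin2\theta-2\sin\theta=-\theta^3+O(\theta^5)$. The point $0$ has order $s=3+3\epsilon$, with $\kappa=-s$. The point $\pi$ has order $1+\epsilon$. With $x=\cos\theta$,
$$\epsilon P'^2+PP''=4(1-x)^2\big[\epsilon(1+2x)^2+(1+x)(4x-1)\big].$$
The quadratic in brackets is positive at $x=\pm1$ and negative at $x=-1/2$. Its roots are therefore simple, and all remaining orders are at most $3$. The argument for Corollary 5.1(b), together with Proposition 4.1, gives the following.

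**Corollary 5.2.** Let $s=3+3\epsilon$ with $\epsilon>0$, and suppose that no $v_j$ is zero. Then, uniformly in $n\in\mathbb Z$,
$$Q_n(\tau)=Q_n^{\rm sol}(\tau)+(s\tau)^{-1/s}\,U_s\big(-n(s\tau)^{-1/s};\ \rho(1)\big)+o(\tau^{-1/s}),$$
with $\rho(1)$ given by Eq. (5.1). If $\rho(1)\ne0$, then
$$\lim_{\tau\to\infty}\tau^{1/s}\sup_n|Q_n-Q_n^{\rm sol}|=s^{-1/s}\max_y|U_s(y;\rho(1))|>0,$$
so the rate in Theorem 4.2(i) is attained.

## 6. Conclusions

The Cauchy problem for the fractional integrable discrete mKdV hierarchy has been solved by the IST in $\ell^1$. Localized solutions of any size have been shown to resolve into solitons and radiation, uniformly on the lattice. The decay rate of the radiation is controlled by the largest order of the dispersion relation. At the singular points $z^2=\pm1$, the radiation follows the profile $U_s$, which depends on the initial data only through the explicit sums in Eq. (5.1).

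Several questions are not settled here. Focusing data with multiple eigenvalues or with zeros of $a$ on the unit circle are excluded. No rate is given for the error in Eq. (4.4). On rays whose stationary points are nondegenerate, and at caustics that are not odd, we obtain a bound but not the leading term.

## References

[1] P. Deift, X. Zhou. A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation. *Ann. Math.* **137** (1993) 295-368.

[2] M. J. Ablowitz, H. Segur. Exact linearization of a Painlevé transcendent. *Phys. Rev. Lett.* **38** (1977) 1103-1106.

[3] L. Huang, L. Zhang. Higher order Airy and Painlevé asymptotics for the mKdV hierarchy. *SIAM J. Math. Anal.* **54** (2022) 5291-5334.

[4] F. Wang, W.-X. Ma. A $\bar\partial$-steepest descent method for oscillatory Riemann-Hilbert problems. arXiv:2011.14205.

[5] H. Yamane. Long-time asymptotics for the defocusing integrable discrete nonlinear Schrödinger equation. *J. Math. Soc. Japan* **66** (2014) 765-803.

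[6] M. Chen, E. Fan. Long-time asymptotic behavior for the discrete defocusing mKdV equation. arXiv:1903.06852.

[7] M. Chen, E. Fan, Z. Wang. Soliton resolution and Painlevé asymptotics for the focusing Ablowitz-Ladik system. arXiv:2407.21526.

[8] M. J. Ablowitz, J. B. Been, L. D. Carr. Fractional integrable nonlinear soliton equations. *Phys. Rev. Lett.* **128** (2022) 184101.

[9] M. J. Ablowitz, J. B. Been, L. D. Carr. Integrable fractional modified Korteweg-de Vries, sine-Gordon, and sinh-Gordon equations. *J. Phys. A* **55** (2022) 384010.

[10] M. J. Ablowitz, J. B. Been, L. D. Carr. Fractional integrable and related discrete nonlinear Schrödinger equations. *Phys. Lett. A* **452** (2022) 128459.

[11] M. Zhang, W. Weng, Z. Yan. Interactions of fractional $N$-solitons with anomalous dispersions for the integrable combined fractional higher-order mKdV hierarchy. *Phys. D* **444** (2023) 133614.

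[12] L. An, L. Ling, X. Zhang. Inverse scattering transform for the integrable fractional derivative nonlinear Schrödinger equation. *Phys. D* **458** (2024) 133888.

[13] Q.-L. Liu, R. Guo, Y.-H. Huang, X. Li. Analytical and numerical studies for integrable and non-integrable fractional discrete modified Korteweg-de Vries hierarchies. arXiv:2402.13872.

[14] G. G. Varzugin. Asymptotics of oscillatory Riemann-Hilbert problems. *J. Math. Phys.* **37** (1996) 5869-5892.

[15] Y. Do. A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems. arXiv:0910.2533.

[16] R. Beals, R. R. Coifman. Scattering and inverse scattering for first order systems. *Comm. Pure Appl. Math.* **37** (1984) 39-90.

[17] X. Zhou. The Riemann-Hilbert problem and inverse scattering. *SIAM J. Math. Anal.* **20** (1989) 966-986.

[18] M. Borghese, R. Jenkins, K. D. T.-R. McLaughlin. Long time asymptotic behavior of the focusing nonlinear Schrödinger equation. *Ann. Inst. H. Poincaré C* **35** (2018) 887-920.

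[19] P. Deift, X. Zhou. Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space. *Comm. Pure Appl. Math.* **56** (2003) 1029-1077.

[20] M. J. Ablowitz, B. Prinari, A. D. Trubatch. *Discrete and Continuous Nonlinear Schrödinger Systems*. Cambridge University Press, 2004.

[21] T. Tao, C. Thiele. Nonlinear Fourier analysis. arXiv:1201.5129.

[22] V. Gerdjikov, M. Ivanov, P. Kulish. Expansions over the "squared" solutions and difference evolution equations. *J. Math. Phys.* **25** (1984) 25-34.

[23] L. Sakhno. Investigation of Airy equations with random initial conditions. arXiv:2211.14243.

[24] M. Cafasso, T. Claeys, M. Girotti. Fredholm determinant solutions of the Painlevé II hierarchy and gap probabilities of determinantal point processes. arXiv:1902.05595.

[25] T. Bothner. A Riemann-Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels. arXiv:2205.15007.
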